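# A short direct proof of scattering for the non-radial energy-critical inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzmán and Murphy proved that solutions of $i\partial_tu+\Delta u+|x|^{-1}|u|^2u=0$ on $\mathbb R^3$ with $\dot H^1$ data below the ground state are global and scatter. We give a short proof that uses no concentration-compactness, stability theory, induction on energy or frequency decomposition. It also gives an explicit bound on the scattering norm.

## 1. Introduction

Consider
$$
i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|x|^{-1}|u|^2u,\qquad u(0)=u_0\in\dot H^1(\mathbb R^3). \tag{1}
$$
The energy is
$$
E(f)=\tfrac12\|\nabla f\|_2^2-\tfrac14P(f),\qquad P(f)=\int |x|^{-1}|f|^4\,dx .
$$
The equation and the energy are invariant under $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$. The ground state $Q=(1+|x|/2)^{-1}$ is a stationary solution, and $\|\nabla Q\|_2^2=P(Q)=4E(Q)=8\pi/3$.

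**Theorem.** *Let $u_0\in\dot H^1(\mathbb R^3)$ satisfy $E(u_0)<E(Q)$ and $\|\nabla u_0\|_2<\|\nabla Q\|_2$. Then the solution of (1) is global and, with an absolute constant $C$,*
$$
\int_{\mathbb R}\int_{\mathbb R^3}|u|^{10}\,dx\,dt\le\exp\Big(\frac{C}{(E(Q)-E(u_0))^2}\Big). \tag{2}
$$
*Moreover, there are $u_\pm\in\dot H^1$ with $\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^1}\to0$ as $t\to\pm\infty$.*

### Previous results

With an unspecified function of $E(u_0)$ on the right of (2), this is the main theorem of Guzmán and Murphy [GM]. The radial case is due to Cho, Hong and Lee [CHL]; see also [CL]. Guzmán and Xu [GX] and Park [P] treated other dimensions and weights, and Yang, Zhang and Liu [YZL] treated the general defocusing problem. All these works use the concentration-compactness and rigidity method of Kenig and Merle [KM].

Murphy [M] and Campos and Cardoso [CC] gave direct proofs for *intercritical* inhomogeneous equations. Those proofs rely on finite mass and energy-subcriticality.

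### What is new

To my knowledge, this is the first proof of the theorem without concentration-compactness, and (2) is the first explicit bound. Only equation (1) and its defocusing counterpart are considered here.

The proof in [GM] needs the following, none of which is used below:

- the linear profile decomposition and long-time stability theory;
- the construction of nonlinear profiles far from the origin;
- nonlinear decoupling and local smoothing;
- a minimal counterexample and a normalization of its scale;
- a reduced Duhamel formula and two rigidity arguments.

We quote only the Hardy, Sobolev, dispersive and non-endpoint Strichartz inequalities, and the sharp inequality that defines the threshold.

The proof counts the scales $r$ at which $\int_{|x|\le r}|x|^{-2}|u|^2\,dx$ is large on average over a time window $|t-t_*|\le r^2$. A virial estimate and Hardy's inequality show that, for every $t_*$, there are few such scales (Section 3). Duhamel's formula shows that a large scattering norm forces many such scales for some $t_*$ (Section 4).

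### Sources of the ideas

The strategy descends from the work of Bourgain [B], Grillakis [G] and especially Tao [T] on the radial defocusing quintic equation; see also [KVZ]. From there we take the partition into intervals of equal norm, the comparison with the two free solutions issued from the endpoints, and the use of local mass conservation across many scales. The virial weight is a truncation of the type used by Ogawa and Tsutsumi [OT] and Dodson and Murphy [DM]. That the decay of $|x|^{-1}$ can replace radial symmetry is the theme of [MMZ, GM, M].

Two points make the argument short. First, we measure the solution by $\||x|^{-1/2}u\|_{L^5_{t,x}}$, so that concentration at the origin follows from Hölder's inequality. Second, the virial estimate is combined with local mass conservation at the outset, which removes the combinatorial lemma of [B, T].

## 2. Preliminaries

The constants $C$, and those implicit in $\lesssim$ and $\sim$, are absolute. We write $B_r=\{|x|\le r\}$.

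### Quoted inequalities

We use $W^{1,6}(\mathbb R^3)\subset L^\infty$ and the Hardy and Sobolev inequalities
$$
\big\||x|^{-1}f\big\|_p+\|f\|_{3p/(3-p)}\lesssim_p\|\nabla f\|_p\qquad(1<p<3).
$$
We also use the sharp Hardy–Sobolev inequality [L], for which $Q$ is an optimizer:
$$
P(f)\le \|\nabla f\|_2^4\big/\|\nabla Q\|_2^2. \tag{3}
$$

On a slab $I\times\mathbb R^3$ define
$$
\|u\|_{Z}=\big\||x|^{-1/2}u\big\|_{L^5_{t,x}},\qquad \|u\|_{X}=\|\nabla u\|_{L^5_tL^{30/11}_x},\qquad \|G\|_{N}=\|\nabla G\|_{L^{5/3}_tL^{30/23}_x}.
$$
Let $\|u\|_S$ be the maximum of $\|\nabla u\|_{L^q_tL^p_x}$ over the admissible pairs $(q,p)=(\infty,2)$, $(10,\frac{30}{13})$, $(5,\frac{30}{11})$, $(\frac52,\frac{30}7)$. The exponents of $N$ are dual to the last pair.

The dispersive and Strichartz estimates [C, Chapter 2] give
$$
\|e^{it\Delta}f\|_\infty\lesssim|t|^{-3/2}\|f\|_1,\qquad \|e^{it\Delta}f\|_6\lesssim|t|^{-1}\|f\|_{6/5}, \tag{4}
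$$
$$
\Big\|e^{i(t-a)\Delta}f+i\int_a^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{S(I)}\lesssim\|\nabla f\|_2+\|G\|_{N(I)}\qquad(a\in I). \tag{5}
$$
The function estimated in (5) belongs to $C(I;\dot H^1)$.

### Local theory

We have $\||x|^{-1}|f|^2\|_{5/2}\le\||x|^{-1}f\|_{30/11}\|f\|_{30}$ and
$$
|\nabla F(f)|\lesssim|x|^{-1}|f|^2\big(|\nabla f|+|x|^{-1}|f|\big).
$$
So the Hölder, Hardy and Sobolev inequalities give
$$
\|u\|_Z\lesssim\|u\|_X,\qquad \|u\|_{L^{10}_{t,x}}\lesssim\|u\|_S,\qquad \|F(u)\|_N\lesssim\|u\|_Z^2\|u\|_X. \tag{6}
$$
Since $F$ is cubic, the same computation gives $\|F(u)-F(v)\|_N\lesssim(\|u\|_X+\|v\|_X)^2\|u-v\|_X$.

A *solution* is a function $u\in C(I;\dot H^1)$ that has finite $X$ norm on compact subintervals and satisfies Duhamel's formula. This class contains the solutions of [GM].

On a short interval $\|e^{it\Delta}u_0\|_X$ is small, so the Duhamel map is a contraction on a small ball of $X$. The difference estimate also gives uniqueness. Hence there is a unique maximal solution, and its $S$ norm is finite on compact intervals. We have the usual criterion:

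$(\ast)$ *If $\|u\|_X<\infty$ on the maximal interval, then $u$ is global and scatters.*

Indeed, in that case $\|F(u)\|_N<\infty$, so by (5) $e^{-it\Delta}u(t)$ converges in $\dot H^1$ at both ends of the interval. At a finite end the solution could then be continued.

### Conservation laws

The energy of a solution is conserved. For real $\psi\in C_c^\infty(\mathbb R^3)$,
$$
\big|\,\|\psi u(t)\|_2-\|\psi u(s)\|_2\big|\le2|t-s|\,\|\nabla\psi\|_\infty\|\nabla u\|_{L^\infty_tL^2_x}. \tag{7}
$$
For a real vector field $V\in C_c^\infty$ with $V(0)=0$, the quantity $M(t)=2\operatorname{Im}\int\bar u\,V\cdot\nabla u\,dx$ satisfies
$$
M'=\int 4\,\partial_jV_k\operatorname{Re}(\partial_j\bar u\,\partial_ku)+2\nabla(\operatorname{div}V)\cdot\operatorname{Re}(\bar u\nabla u)-\Big(\operatorname{div}V+\frac{x\cdot V}{|x|^2}\Big)\frac{|u|^4}{|x|}\,dx. \tag{8}
$$
The appendix justifies these standard facts at $\dot H^1$ regularity.

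### Standing assumption

In Sections 3 and 4, $u$ is a solution on a compact interval $I=[T_-,T_+]$, and for some $0<\delta\le1$,
$$
\|\nabla u(t)\|_2^2\le(1-\delta)\|\nabla Q\|_2^2\qquad(t\in I). \tag{9}
$$
In particular $\|\nabla u(t)\|_2+\|u(t)\|_6+\||x|^{-1}u(t)\|_2\lesssim1$.

For $t_*\in I$ and $r>0$ put
$$
h(t,r)=\int_{B_r}\frac{|u(t,x)|^2}{|x|^2}\,dx,\qquad \Theta(t_*,r)=\frac1{r^2}\int_{I\cap[t_*-r^2,\,t_*+r^2]}h(t,r)\,dt .
$$
We count the scales at which $\Theta$ is large by
$$
L(t_*,\theta)=\int_{\{r>0\,:\ \Theta(t_*,r)\ge\theta\}}\frac{dr}r .
$$

## 3. An upper bound on the number of scales

**Proposition A.** *For all $t_*\in I$ and $0<\theta\le1$, we have $L(t_*,\theta)\lesssim(\delta\theta)^{-4}$.*

*Proof.* We first show that, for all $r>0$ and $A\ge2$,
$$
\delta\,\Theta(t_*,r)\lesssim r^{-1}\|u(t_*)\|_{L^2(B_{4Ar})}+A^{-1}. \tag{10}
$$
By scaling and time translation we may take $r=1$ and $t_*=0$. Call the right side of (10) $\mu$, and let $t\in I\cap[-1,1]$.

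Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We also write $\chi$ for $\chi(|x|)$. By (7) with $\psi=\chi(|x|/(2A))$, we have $\|u(t)\|_{L^2(B_{2A})}\lesssim\mu$. Cauchy–Schwarz then gives
$$
\int_{B_{2A}}\big(|u||\nabla u|+|u|^4\big)\,dx+\int_{B_2}|u|^2\,dx\lesssim\mu\Big(\|\nabla u\|_2+\|u\|_6^3+\big\||x|^{-1}u\big\|_2\Big)\lesssim\mu. \tag{11}
$$

In (8) take
$$
V(x)=g(|x|)\frac{x}{|x|},\qquad g(s)=\chi(s/A)\int_0^s\chi(\sigma/2)\,d\sigma .
$$
Then $V=x$ on $B_2$ and $V=0$ outside $B_{2A}$. The field $V$ and its first two derivatives are bounded uniformly in $A$. The symmetric matrix $(\partial_jV_k)$ has eigenvalues $g'\ge-C/A$ and $g/|x|\ge0$. Hence (8) and (11) give $|M|\lesssim\mu$ and
$$
M'\ge4\int_{B_2}|\nabla u|^2-4\int_{B_1}\frac{|u|^4}{|x|}-C\mu\ \ge\ 4\|\nabla(\chi u)\|_2^2-4\int\frac{|u|^2|\chi u|^2}{|x|}-C'\mu .
$$
By Cauchy–Schwarz, (3) and (9),
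$$
\int\frac{|u|^2|\chi u|^2}{|x|}\le P(u)^{1/2}P(\chi u)^{1/2}\le(1-\delta)\|\nabla(\chi u)\|_2^2 .
$$
Hardy's inequality $h(t,1)\le4\|\nabla(\chi u)\|_2^2$ now yields $M'(t)\ge\delta h(t,1)-C'\mu$. Integrating over $I\cap[-1,1]$ proves (10).

Choose $A=C_1/(\delta\theta)$ with $C_1$ a large absolute constant. If $\Theta(t_*,r)\ge\theta$, then (10) gives $r^{-1}\|u(t_*)\|_{L^2(B_{4Ar})}\gtrsim\delta\theta$. By Fubini's theorem and Hardy's inequality,
$$
(\delta\theta)^2L(t_*,\theta)\lesssim\int_0^\infty\int_{B_{4Ar}}|u(t_*)|^2\,dx\,\frac{dr}{r^3}=8A^2\int\frac{|u(t_*)|^2}{|x|^2}\,dx\lesssim(\delta\theta)^{-2}.\qquad\square
$$

## 4. A lower bound on the number of scales

**Proposition B.** *There is an absolute constant $\theta\in(0,1]$ such that $\|u\|_{Z(I)}^5\lesssim e^{2L(t_*,\theta)}$ for some $t_*\in I$.*

We begin with a decay estimate for the nonlinearity.

**Lemma 1.** *For $f\in\dot H^1$ and $t\ne0$, we have $\|e^{it\Delta}F(f)\|_\infty\lesssim|t|^{-5/4}\|\nabla f\|_2^3$.*

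*Proof.* Since $F(\lambda^{1/2}f(\lambda\,\cdot))=\lambda^{5/2}F(f)(\lambda\,\cdot)$, we may take $|t|=1$. By homogeneity we may take $\|\nabla f\|_2=1$. Let $G=\min(1,|x|^{-1})|f|^2f$. Then
$$
\|F(f)-G\|_1\le\big\||x|^{-1}\big\|_{L^2(B_1)}\|f\|_6^3\lesssim1,
$$
$$
\|G\|_{W^{1,6/5}}\lesssim\|f\|_6^2\big(\|\nabla f\|_2+\big\||x|^{-1}f\big\|_2\big)\lesssim1 .
$$
By (4), $e^{\pm i\Delta}$ maps $L^1$ to $L^\infty$ and $W^{1,6/5}$ to $W^{1,6}\subset L^\infty$. $\square$

### The partition

Suppose $a\in I'\subset I$, where $I'$ is an interval with $\|u\|_{Z(I')}\le2\eta$. By (5) and (6),
$$
\|u\|_{S(I')}\lesssim1+\eta^2\|u\|_{S(I')},\qquad \|u-e^{i(t-a)\Delta}u(a)\|_{Z(I')}\lesssim\eta^2\|u\|_{S(I')}.
$$
We can therefore fix a small absolute constant $\eta>0$ so that
$$
\|u\|_{Z(I')}\le2\eta\quad\Longrightarrow\quad\|u\|_{S(I')}\lesssim1\ \text{ and }\ \|u-e^{i(t-a)\Delta}u(a)\|_{Z(I')}\le\eta/4. \tag{12}
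$$

The free solutions $v_\pm(t)=e^{i(t-T_\pm)\Delta}u(T_\pm)$ satisfy $\|v_\pm\|_{Z(I)}\lesssim1$. Split $I$ into $O(1)$ intervals on each of which both have $Z$ norm at most $\eta/4$. Take the one on which $\|u\|_Z$ is largest. Starting from its left end, cut off as many consecutive intervals $I_1,\dots,I_J$ with $\|u\|_{Z(I_j)}=\eta$ as possible. Then
$$
\|u\|_{Z(I_j)}=\eta,\qquad\|v_\pm\|_{Z(I_j)}\le\eta/4,\qquad\|u\|_{Z(I)}^5\lesssim J+1. \tag{13}
$$
If $J\le1$, Proposition B is trivial. So assume $J\ge2$.

**Lemma 2.** *Adjacent intervals have comparable lengths: $|I_j|\sim|I_{j+1}|$. Moreover, there is an absolute constant $K\ge1$ such that*
$$
\int_{I_j}h\big(t,K|I_j|^{1/2}\big)\,dt\gtrsim|I_j|\qquad(1\le j\le J). \tag{14}
$$

*Proof.* Let $I_k$ be adjacent to $I_j$. We claim that, for a small absolute constant $c>0$,
$$
\int_{I_j}\int_{|x|>c|I_k|^{1/2}}\frac{|u|^5}{|x|^{5/2}}\,dx\,dt\ge\frac{\eta^5}2. \tag{15}
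$$
The symmetry $u(t)\mapsto\bar u(-t)$ exchanges the roles of $v_+$ and $v_-$, so we may assume $k=j-1$. Let $a$ be the left endpoint of $I_k$, and set
$$
w(t)=e^{i(t-a)\Delta}u(a)-v_-(t)=i\int_{T_-}^ae^{i(t-s)\Delta}F(u(s))\,ds .
$$
By (12) on $I_k\cup I_j$ and by (13), $\|u-w\|_{Z(I_j)}\le\eta/2$.

By Lemma 1, $\|w(t)\|_\infty\lesssim(t-a)^{-1/4}$ for $t>a$. Since $t-a\ge|I_k|$ on $I_j$,
$$
\int_{I_j}\int_{|x|\le c|I_k|^{1/2}}\frac{|w|^5}{|x|^{5/2}}\,dx\,dt\lesssim\big(c|I_k|^{1/2}\big)^{1/2}\int_{|I_k|}^\infty\tau^{-5/4}\,d\tau\lesssim c^{1/2}.
$$
Fix $c$ so that the left side is at most $(\eta/4)^5$. Then $|x|^{-1/2}u$ has $L^5$ norm at most $3\eta/4$ on this region, while its norm on $I_j\times\mathbb R^3$ is $\eta$. As $(3/4)^5<1/2$, this proves (15).

Next, for any measurable $\Omega\subset\{|x|\ge\rho\}$, Hölder's inequality gives
$$
\int_\Omega\frac{|u|^5}{|x|^{5/2}}\,dx\le\rho^{-2}\Big(\int_\Omega\frac{|u|^2}{|x|^2}\,dx\Big)^{1/4}\|u\|_6^{9/2}\lesssim\rho^{-2}. \tag{16}
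$$
Inserting this in (15) gives $1\lesssim|I_j|/|I_k|$. Exchanging $j$ and $k$, we get $|I_j|\sim|I_k|$.

By (16), the region $|x|>K|I_j|^{1/2}$ contributes $O(K^{-2})$ to (15). Fix $K$ so that this is at most $\eta^5/4$. Apply the first inequality in (16) to the remaining annulus, with $\rho=c|I_k|^{1/2}\sim|I_j|^{1/2}$. This gives
$$
1\lesssim\frac1{|I_j|}\int_{I_j}h\big(t,K|I_j|^{1/2}\big)^{1/4}\,dt,
$$
and (14) follows from Jensen's inequality. $\square$

*Proof of Proposition B.* Let $U_1$ be a shortest interval among $I_1,\dots,I_J$, and pick $t_*\in U_1$. Attach one adjacent $I_j$ at a time to obtain intervals
$$
U_1\subset U_2\subset\dots\subset U_J=I_1\cup\dots\cup I_J .
$$
Then $|U_J|\ge J|U_1|$, and $|U_{n+1}|\lesssim|U_n|$ by Lemma 2. Put $r_n=K|U_n|^{1/2}$.

Let $r_n\le r\le r_{n+1}$. Then $r^2\sim|U_n|$ and $U_n\subset[t_*-r^2,t_*+r^2]$. Also $K|I_j|^{1/2}\le r$ for every $I_j\subset U_n$. Summing (14) over these $I_j$ gives
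$$
\Theta(t_*,r)\gtrsim r^{-2}|U_n|\gtrsim1 .
$$
Thus $\Theta(t_*,r)\ge\theta$ for all $r\in[r_1,r_J]$, with an absolute $\theta\in(0,1]$. Hence
$$
L(t_*,\theta)\ge\log(r_J/r_1)\ge\tfrac12\log J,
$$
and (13) completes the proof. $\square$

## 5. Proof of the theorem

Let $u$ be the maximal solution and put $y(t)=\|\nabla u(t)\|_2^2/\|\nabla Q\|_2^2$. Energy conservation and (3) give $E(u_0)/E(Q)\ge2y-y^2$, that is,
$$
(1-y(t))^2\ge\delta^2,\qquad\delta:=\big(1-E(u_0)/E(Q)\big)^{1/2}>0 .
$$
Since $y$ is continuous and $0\le y(0)<1$, we have $\delta\le1$ and $y(t)\le1-\delta$ throughout the lifespan. So (9) holds on every compact subinterval $I$.

Propositions A and B give $\|u\|_{Z(I)}^5\le\exp(C\delta^{-4})$. Split $I$ into at most $1+\eta^{-5}\|u\|_{Z(I)}^5$ intervals on which $\|u\|_Z\le\eta$. Applying (12) and (6) on each and summing, we obtain
$$
\|u\|_{X(I)}^5+\int_I\int_{\mathbb R^3}|u|^{10}\,dx\,dt\le\exp(C'\delta^{-4}).
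$$
The bound does not depend on $I$, so it holds on the whole lifespan. By $(\ast)$, the solution is global and scatters. Since $\delta^{-4}=E(Q)^2/(E(Q)-E(u_0))^2$, we also obtain (2). $\blacksquare$

**Remark.** The same proof gives global existence and scattering for all $\dot H^1$ data for the defocusing equation $i\partial_tu+\Delta u=F(u)$, a result also stated in [GM]. There the energy bounds $\|\nabla u(t)\|_2$, and all constants are allowed to depend on it. The nonlinear term in (8) changes sign and can be dropped on $B_1$, so (10) holds with $\delta=1$. Section 4 does not use the sign of the nonlinearity.

## Appendix. Justification of the conservation laws

This is a routine mollification, in the spirit of [O]. Work on a compact time interval, and let a subscript $\varepsilon$ denote convolution in $x$ with a standard mollifier. By the Hölder, Hardy and Sobolev inequalities, $F(u)\in C_tL_x^{6/5}$. Therefore
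$$
\partial_tu_\varepsilon=i\Delta u_\varepsilon+iF(u)_\varepsilon\in C_tH^1_x .
$$
We also have $\||x|^{-1}f_1f_2f_3\|_{L^2_{t,x}}\le\|f_1\|_Z\|f_2\|_Z\|f_3\|_{L^{10}_{t,x}}$. Since $u_\varepsilon\to u$ in $X\cap L^{10}_{t,x}$, both $F(u_\varepsilon)$ and $F(u)_\varepsilon$ converge to $F(u)$ in $N\cap L^2_{t,x}$.

*Energy.* Put $D_\varepsilon=F(u_\varepsilon)-F(u)_\varepsilon$. Then
$$
\frac d{dt}E(u_\varepsilon)=-\operatorname{Re}\langle\Delta u_\varepsilon+F(u_\varepsilon),\partial_tu_\varepsilon\rangle=-\operatorname{Re}\langle D_\varepsilon,\,i\Delta u_\varepsilon+iF(u)_\varepsilon\rangle .
$$
The $L^1_t$ norm of the right side is at most $\|D_\varepsilon\|_N\|u\|_S+\|D_\varepsilon\|_{L^2_{t,x}}\|F(u)\|_{L^2_{t,x}}$, which tends to $0$.

*Local mass.* Since $\psi u\in C_tH^1\cap C^1_tH^{-1}$, we may differentiate directly:
$$
\frac d{dt}\|\psi u\|_2^2=4\operatorname{Im}\int\psi\bar u\,\nabla\psi\cdot\nabla u\,dx .
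$$
Cauchy–Schwarz gives (7).

*Virial identity.* Differentiate $2\operatorname{Im}\int\bar u_\varepsilon V\cdot\nabla u_\varepsilon$ and integrate by parts. The result is the first two terms of (8), evaluated at $u_\varepsilon$, plus
$$
-2\operatorname{Re}\int\overline{F(u)_\varepsilon}\,\big(2V\cdot\nabla u_\varepsilon+u_\varepsilon\operatorname{div}V\big)\,dx .
$$
All terms converge in $L^1_t$ as $\varepsilon\to0$. The last one tends to
$$
-\int|x|^{-1}\big(V\cdot\nabla|u|^4+2|u|^4\operatorname{div}V\big)\,dx=-\int\Big(\operatorname{div}V+\frac{x\cdot V}{|x|^2}\Big)\frac{|u|^4}{|x|}\,dx .
$$
This equality is an integration by parts when $u(t)\in C_c^\infty$. Both sides are continuous on $\dot H^1$ because $V/|x|$ is bounded, so it holds in general.
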